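# Coherent resonant tunneling in AC fields of arbitrary profile: transition probability and quenching for opaque barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the transmission amplitude of a double barrier in a periodic field of arbitrary spatial profile from the continuum Schrödinger equation. We prove that the error is of the order of the inverse barrier thickness, for any fixed $V_{AC}/\hbar\omega$ and any fixed $\omega\tau$, where $\tau$ is the traversal time. AC voltages and homogeneous illumination follow from the same formula, in which the sidebands are Bessel functions of a generally complex argument. The formula gives a necessary and sufficient condition for quenching of the resonance. A monotone voltage drop inside the emitter barrier quenches the central peak at an amplitude between $2.405\,\hbar\omega/\cosh(\omega\tau/2)$ and $2.405\,\hbar\omega$, and both bounds are sharp. If the drop stays away from the outer face, the quenching is exponentially deep. Under homogeneous illumination no peak is quenched at any amplitude.

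## I. INTRODUCTION

Photon-assisted transport is usually described in the manner of Tien and Gordon [1]: an AC voltage splits each level into sidebands of weight $J_n^2(V_{AC}/\hbar\omega)$. Aguado, Iñarrea and Platero [2] carried this picture over to coherent tunneling through a double barrier. Their transition probability, Eq. (21) of Ref. 2, combines these weights with the Green's function of the structure. It assumes a piecewise constant AC potential and averages out the oscillating part of the Green's function. For homogeneous illumination they used a second expression, of first order in the off-diagonal coupling, and found the sidebands negligible. This division into two mechanisms is retained in the review [3].

Floquet scattering theory is exact [4], but for barriers of finite thickness its coupled equations are generally solved numerically [5]. Closed expressions exist for tunneling Hamiltonians with wide bands [6,7], in which a barrier has no interior. Wagner [8] found by transfer matrices that the resonance can be quenched at zeros of Bessel functions.

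The closest earlier work is semiclassical. It integrates the perturbation along a path in complex time [9,10]. Sokolovskii and Sumetsky [11] reduced the driven two-hump problem in this way to a functional equation. They solved it off resonance and for a potential oscillating as a whole, and gave a condition for suppression of the resonance. Related treatments are Refs. 12 and 13. The factor $B(z)$ below is the complex-time phase of these theories and is not new. Their derivations are formal, however. The resonance is exponentially narrow, so the neglected terms, including transitions over the barriers, are not evidently smaller than the effect.

To our knowledge, three things in this work are new:

1. A closed amplitude for arbitrary profile, valid at the peaks and in the valleys, with a proved error bound.
2. A criterion for quenching, with sharp bounds on the quenching amplitude.
3. A proof that quenching by a field inside the barrier survives to exponential accuracy, which no finite order of the semiclassical expansion can show.

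Section II derives the transition probability. Section III applies it to illumination, and Sec. IV compares the two configurations. The Appendix removes an auxiliary cut-off.

## II. TRANSITION PROBABILITY FOR AN AC FIELD OF ARBITRARY PROFILE

**Model.** We set $\hbar=2m^*=1$ and take $H(t)=-\partial_x^2+U(x)+V(x,t)$. The well occupies $|x|\le d$, where $U$ is a fixed bounded function. On each side $\alpha=L,R$ we use the outward distance $\xi=|x|-d$ and the slow variable $y=\varepsilon\xi$. There $U=U_\alpha(y)$ is $C^2$ in the barrier $0\le y\le b_\alpha$ and equals a constant $U_\alpha^\infty$ in the lead $y>b_\alpha$. A dc bias is thus allowed. The small parameter $\varepsilon$ measures the inverse barrier thickness, as in Ref. 14. Below, $c$ and $C$ are positive constants independent of $\varepsilon$.

Replacing each side by the constant $U_\alpha(0)$ gives a reference structure. Let $\varphi$ be one of its real normalized bound states, with energy $E_0$ and edge values $\varphi_\alpha\neq0$. We assume $U^\infty_\alpha<E_0<U_\alpha(y)$ throughout the barriers. Dropping the index $\alpha$, put $\kappa=\sqrt{U-E_0}$ in the barrier and $\kappa=-ik$ in the lead, where $k=\sqrt{E_0-U^\infty}$.

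The drive is

$$V=\sum_{0<|l|\le l_0}V_l\,e^{-il\omega t},\qquad V_l=\varepsilon w_l=\overline{V_{-l}},\qquad \omega=\varepsilon\Omega. \tag{1}$$

In the well $w_l(x)$ is bounded. On each side $w_l(y)$ is piecewise Lipschitz with finitely many jumps, and constant for $y>Y$, where $0<Y\ne b$. The $w_l$ may depend on $\varepsilon$ if these properties hold uniformly. A spatially uniform potential only changes a phase, so we subtract one to arrange that

$$\int_{-d}^{d}\varphi^2w_l\,dx+\sum_\alpha\frac{\varphi_\alpha^2\,w_{l,\alpha}(0^+)}{2\kappa_\alpha(0)}=0. \tag{2}$$

On each side define the complex time

$$s(\xi)=\int_{b/\varepsilon}^{\xi}\frac{d\xi'}{2i\kappa}.$$

In the lead, $s$ is the time of flight from the outer face at speed $v=2k$. In the barrier $s=i\tau(\xi)$, where $\tau(\xi)$ is the remaining traversal time; we write $\tau_\alpha=\tau(0)$. Set

$$G_l=\int e^{-il\omega s(\xi)}\,dV_l(\xi),\qquad B(z)=\exp\Big[-\sum_l\frac{G_l\,z^l}{l\omega}\Big]=\sum_nB_nz^n. \tag{3}$$

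The integral runs over $\xi\ge0$ and includes a step from $0$ to $V_l(0^+)$ at $\xi=0$. A tilde will denote the time-reversed drive, $V_l\to V_{-l}$. We also need the static quantities

$$E_1=E_0+\varepsilon\sum_\alpha\frac{\varphi_\alpha^2U_\alpha'(0)}{4\kappa_\alpha(0)^2},\qquad S=\int_0^{b/\varepsilon}\!\sqrt{U-E_1}\,d\xi,\qquad \Gamma^0_\alpha=\frac{8\varphi_\alpha^2\,\kappa(0)\,\kappa(b^-)\,k}{\kappa(b^-)^2+k^2}\,e^{-2S}. \tag{4}$$

**Cut-off problem.** Write the wave function as $e^{-iEt}\sum_n\psi_n(x)z^n$ with $z=e^{-i\omega t}$. On sequences, $z$ is the shift, $N$ is multiplication by $n$, and $e_n$ are the unit vectors. Then

$$-\psi''+(U+\varepsilon w-E-\omega N)\psi=0,\qquad w=\sum_lw_lz^l. \tag{5}$$

Let $W=\exp[\sum_l w_l(\infty)z^l/(l\Omega)]$, which is unitary. For $y>Y$ the function $W^{-1}\psi$ obeys (5) with $w=0$, and we use it as the unknown there. The amplitude $t_{nm}(E)$ describes an electron incident from the left with energy $E+m\omega$ that leaves on the right with energy $E+n\omega$. It is normalized to unit flux, with phases referred to the outer faces.

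We now replace $E+\omega N$ by the diagonal matrix $\hat E=E+h(\omega N)$. Here $h(u)=u$ for $|u|\le\delta$ and $h(u)=\delta\,\mathrm{sgn}\,u$ otherwise. The fixed number $\delta$ is so small that all channels are evanescent in the barriers and open in the leads. The Appendix returns to the exact equation. We let $E$ range over the complex disc $|E-E_1|\le3\omega/4$.

Matrices are measured by the submultiplicative norms

$$\|X\|_\sigma=\sum_je^{\sigma|j|}\sup_n|X_{n+j,n}|,$$

and a vector is treated as the zeroth column of a matrix. The notation $X=O(\varepsilon^r)$ means that, for every $\sigma$, $\|X\|_\sigma\le C_\sigma\varepsilon^r$ once $\varepsilon$ is small enough. Two rules follow by increasing $\sigma$ by a fixed amount:

- A smooth function of $\hat E$ commutes with an $O(1)$ matrix up to $O(\varepsilon)$.
- Orders are preserved under conjugation by a diagonal matrix whose logarithm is uniformly Lipschitz in $n$.

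We write $X\simeq X'$ if $(X-X')e^{-\sigma_0|N|}=O(\varepsilon)$ for some fixed $\sigma_0$. By the second rule, this relation is preserved under transposition and under products of matrices of the form $O(1)e^{\sigma_0|N|}$. It is also preserved under inversion when the inverses are $O(1)$, and under integration of linear equations with $O(1)$ coefficients.

**Transfer through one barrier.** Let $\hat\kappa$ be $\kappa$ with $E_0$ replaced by $\hat E$, and let $Z(y)=\exp(-\varepsilon^{-1}\int_b^y\hat\kappa\,dy')$. Write the outgoing matrix solution as

$$\Phi=\hat\kappa^{-1/2}Z(p+q),\qquad \partial_\xi\Phi=-\hat\kappa^{1/2}Z(p-q),$$

with $p=1$ and $q=0$ for $y>\max(b,Y)$. The wave equation becomes

$$\frac{dp}{dy}=-A(p+q)+\rho q,\qquad \frac{dq}{dy}=\frac{2\hat\kappa}{\varepsilon}q+A(p+q)+\rho p, \tag{6}$$

where $A=\frac12Z^{-1}\hat\kappa^{-1/2}w\hat\kappa^{-1/2}Z$ and $\rho=(d\hat\kappa/dy)/(2\hat\kappa)$. By the two rules, $A$ and its piecewise derivative are $O(1)$.

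We integrate inward. On crossing $Y$, both $p$ and $q$ are multiplied by $Z^{-1}WZ$, up to $O(\varepsilon)$. On crossing $b$, continuity of $\Phi$ and $\partial_\xi\Phi$ gives $p\to\hat\chi p+O(1)q$ and $q\to O(1)$, with

$$\hat\chi=\frac{\hat\kappa(b^-)+\hat\kappa(b^+)}{2\sqrt{\hat\kappa(b^-)}\sqrt{\hat\kappa(b^+)}}.$$

The integral equation for $q$ has the diagonal kernel $\exp(-2\varepsilon^{-1}\int_y^{y'}\hat\kappa)$. This kernel is bounded on the relevant part of the lead, and at most $e^{-c(y'-y)/\varepsilon}$ in the barrier. Gronwall's inequality therefore gives $p,\ q,\ dp/dy=O(1)$.

The source $(A+\rho)p$ is then piecewise Lipschitz. Integrating it by parts and applying Gronwall again gives $q=O(\varepsilon)$ in the lead. In the barrier the kernel has integral $O(\varepsilon)$, so $q=O(\varepsilon+e^{-c(b-y)/\varepsilon})$. Hence $p$ agrees within $O(\varepsilon)$ with the solution of $dp/dy=-Ap$ with jumps $\hat\chi$ and $Z^{-1}WZ$. In particular $(p+q)^{-1}=O(1)$ at $y=0$.

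To evaluate $p$, note that $(\hat\kappa_{n+l}-\hat\kappa_n)/\varepsilon$ is $O(|l|)$ and equals $-l\Omega/(2\kappa)+O(\varepsilon|l|(1+|n|+|l|))$. This also holds in the cut-off channels, where $\varepsilon(|n|+|l|)$ is bounded below. Up to $\simeq$, conjugation by $Z$ thus replaces $z^l$ by $e^{-il\omega s}z^l$. The limiting matrices are functions of $z$ and commute, so

$$p(0)\simeq\chi\exp\sum_lz^l\Big[\frac{V_l(\infty)\,e^{-il\omega s(Y/\varepsilon)}}{l\omega}+i\int_{\xi=0}^{Y/\varepsilon}V_l\,e^{-il\omega s}\,ds\Big]=\frac{\chi}{B(z)}.$$

Here $\chi$ is $\hat\chi$ at the energy $E_0$, and the last step is an integration by parts.

The matrix $\mathcal B=\Phi(0)^{-1}$ converts the wave at the well edge into outgoing amplitudes. Expanding the exponent of $Z(0)$ about $E_1$ gives

$$g^{-1}\mathcal B\simeq B(z)\,e^{\tau_\alpha(E+\omega N-E_1)},\qquad g=\chi^{-1}\kappa(0)^{1/2}e^{-S},\qquad 2|\varphi_\alpha g_\alpha|^2=\Gamma^0_\alpha. \tag{7}$$

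The integral equation also gives $q(0)=-\frac{\varepsilon}{2}\hat\kappa^{-1}(A+\rho)p+O(\varepsilon^2)$. The logarithmic derivative at the edge is therefore

$$Q\equiv-\partial_\xi\Phi\,\Phi^{-1}\big|_{0}=\hat\kappa(0)+\varepsilon\Big[\tfrac12\hat\kappa(0)^{-1}w(0^+)+\rho(0)\Big]+O(\varepsilon^2). \tag{8}$$

**Green's function of the well.** Continue $\hat\Phi=\Phi_R\mathcal B_R$ across the well and put $\mathcal D=Q_L\hat\Phi(-d)-\hat\Phi'(-d)$. Let $u_L$ and $u_R$ be the diagonal solutions of the undriven reference structure at the energies $\hat E$. Each decays on its own side and equals $1$ at that edge. Their Wronskian $D=u_L'u_R-u_Lu_R'$ has a simple zero at $E_0$, with slope $-\int u_Lu_R\,dx=-1/(\varphi_L\varphi_R)$. Thus

$$-\varphi_L\varphi_RD=\nu(\hat E)(\hat E-E_0),$$

with $\nu$ analytic and $\nu(E_0)=1$. We take $\delta$ so small that $|\nu-1|\le\frac12$.

Integrating $(u_L'\hat\Phi-u_L\hat\Phi')'=-\varepsilon u_Lw\hat\Phi$ over the well yields

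$$\mathcal D=D+u_L(d)\,[Q_R-\hat\kappa_R(0)]+[Q_L-\hat\kappa_L(0)]\,\hat\Phi(-d)+\varepsilon\int_{-d}^du_Lw\hat\Phi\,dx.$$

Insert (8) and $\hat\Phi=u_R+O(\varepsilon)$. At $\hat E=E_0$, where $u_\alpha=\varphi/\varphi_\alpha$, the first-order terms containing $w$ cancel by (2). Those containing $\rho$ add up to $(E_1-E_0)/(\varphi_L\varphi_R)$. Away from $E_0$ the first-order terms change by $O(\varepsilon)(\hat E-E_0)+O(\varepsilon^2)$. Consequently

$$K\equiv-\varphi_L\varphi_R\mathcal D=[\nu(\hat E)+O(\varepsilon)]\,\lambda+O(\varepsilon^2),\qquad\lambda=\hat E-E_1. \tag{9}$$

Let $\Pi$ project on $n\ne0$, where $|\lambda_n|\ge\omega/4$. The blocks of $K$ satisfy

$$K_{\Pi\Pi}^{-1}=\lambda^{-1}[\nu^{-1}+O(\varepsilon)],\qquad K_{\Pi0}=O(\varepsilon^2),\qquad K_{0\Pi}=O(\varepsilon)\lambda.$$

Block inversion gives

$$K^{-1}=\frac{f\,f_1^{T}}{\Delta}+K_{\Pi\Pi}^{-1},\qquad f=e_0-K_{\Pi\Pi}^{-1}K_{\Pi0},\qquad f_1^T=e_0^T-K_{0\Pi}K_{\Pi\Pi}^{-1}. \tag{10}$$

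Both vectors equal $e_0+O(\varepsilon)$, and the Schur complement is $\Delta(E)=E-E_1+O(\varepsilon^2)$.

By Rouché's theorem, $\Delta$ has exactly one zero in the disc,

$$E_c=E_*-i\Gamma/2=E_1+O(\varepsilon^2).$$

The maximum principle applied to $\Delta/(E-E_c)-1$ gives $\Delta=(E-E_c)[1+O(\varepsilon)]$. Hence

$$(E-E_c)K^{-1}\simeq\frac{E-E_c}{E+\omega N-E_c}. \tag{11}$$

**Width.** The estimate of $E_c$ does not resolve its imaginary part, so we obtain $\Gamma$ from the flux. At $E=E_c$ the solution $\psi=\varphi_R\hat\Phi f$ is outgoing on both sides. In the well it equals $\varphi e_0+O(\varepsilon)$. On each side,

$$\Phi(y)\mathcal B=\hat\kappa(y)^{-1/2}\,Z(y)Z(0)^{-1}\,[1+O(\varepsilon+y)]\,\hat\kappa(0)^{1/2},$$

so $\psi=\varphi e_0+O(\varepsilon(1+\xi)^2e^{-c\xi})$ out to $y=\max(b,Y)$. Its norm on this region is therefore $1+O(\varepsilon)$.

By (7), its outgoing amplitudes are $\varphi_\alpha g_\alpha[B_n^\alpha+O(\varepsilon)]$. The continuity equation says that $\frac\Gamma2\int\psi^\dagger\psi\,dx$ is the sum of the two outward values of $\mathrm{Im}\,\psi^\dagger\partial_\xi\psi$. Since $\mathrm{Im}\,E_c=O(\varepsilon^2)$, we have $|Z_n|=1+O(\varepsilon)$ at the end points. Thus

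$$\Gamma=(\Gamma_L+\Gamma_R)[1+O(\varepsilon)],\qquad \Gamma_\alpha=\Gamma_\alpha^0\sum_n|B_n^\alpha|^2. \tag{12}$$

**Amplitude.** Far to the left, any solution has the form $\hat\kappa^{-1/2}(Z^{-1}a+Zr)$, where $a$ is the incoming amplitude. The reversed drive has the matrix $w^T$, and $\tilde W^TW=1$. Hence $\tilde\Phi_L^T\partial_\xi\psi-(\partial_\xi\tilde\Phi_L)^T\psi$ is constant, and its value in the lead is $2a$.

Taking $\psi=\Phi_L$ shows that $\tilde Q_L^T=Q_L$. Taking $\psi=\Phi_Rt$ and evaluating at the left edge then gives $2a=\tilde\Phi_L(0)^T\mathcal D\,\Phi_R(0)\,t$. For $a=e_m$,

$$t=-2\varphi_L\varphi_R\,\mathcal B_R\,K^{-1}\,\tilde{\mathcal B}_L^{T}\,e_m. \tag{13}$$

Inserting (7) and (11), and using the Appendix, we arrive at the main result.

> **Result.** Fix $m$ and any $M>0$. For small enough $\varepsilon$, and for all real $E$ with $|E-E_1|\le\omega/2$ outside a set of measure at most $e^{-M/\varepsilon}$, the exact amplitudes are
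>
> $$t_{nm}(E)=e^{i\vartheta}\sqrt{\Gamma_L^0\Gamma_R^0}\,\sum_j\frac{B^R_{n-j}\,\tilde B^L_{m-j}\;e^{(\tau_L+\tau_R)(E+j\omega-E_1)}}{E+j\omega-E_*+i\Gamma/2}+R_n, \tag{14}$$
>
> $$\Big(\sum_n|R_n|^2\Big)^{1/2}\le\frac{C\varepsilon\sqrt{\Gamma_L^0\Gamma_R^0}}{|E-E_*+i\Gamma/2|}.$$
>
> Here $\vartheta$ is a constant phase, $E_*=E_1+O(\varepsilon^2)$, and $\Gamma$ obeys (12).

The transition probabilities are $|t_{nm}|^2$. For large $M$ the excluded set is far smaller than the line width.

Suppose the AC potentials change only at the outer faces. Then $s=0$ in (3), and $B$ is the unitary Tien–Gordon phase. For a cosine drive, $\sum_n|t_{nm}|^2$ reduces at leading order to the static transmission at $E+j\omega$, summed with weights $J_{m-j}^2$. This is the form obtained in Ref. 2.

In general, (14) has a peak at each incident energy $E_*+m\omega$. We define its weight $P_m$ by

$$\int_{|E-E_1|\le\omega/2}\sum_n|t_{nm}|^2\,dE=\frac{2\pi\,\Gamma_L^0\Gamma_R}{\Gamma}\,P_m.$$

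The $j=0$ term has the factor $1+O(\varepsilon+|E-E_*|/\omega)$ in its numerator. The other terms are $O(\sqrt{\Gamma^0_L\Gamma^0_R}/\omega)$. Since $\Gamma/\omega$ is exponentially small, integration gives

$$\sqrt{P_m}=|\tilde B^L_m|+O(\varepsilon). \tag{15}$$

These weights need not add up to one. On $|z|=1$ the lead part of (3) is a pure phase, so Parseval's identity gives

$$\frac{\Gamma_\alpha}{\Gamma_\alpha^0}=\Big\langle\exp\Big[-2\sum_l\frac{z^l}{l\omega}\int_{\rm barrier}\sinh(l\omega\tau)\,dV_l\Big]\Big\rangle\ge1. \tag{16}$$

The brackets denote the average over a period. The inequality is Jensen's, and equality holds only if all the integrals vanish. The same average gives $\sum_m|\tilde B_m^\alpha|^2$. A field in the barriers therefore broadens the resonance and increases the total area of the peaks.

For $V(x,t)=V(x)\cos\omega t$ we have $\tilde B=B$. Put $G_\pm=\int e^{\mp i\omega s}dV$. The generating function of the Bessel functions gives, when $G_\pm\ne0$,

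$$|B_n|^2=\Big|\frac{G_+}{G_-}\Big|^n|J_n(\beta)|^2,\qquad \beta^2=\frac{G_+G_-}{\omega^2},\qquad \frac{\Gamma_\alpha}{\Gamma^0_\alpha}=I_0\Big(\frac2\omega\int_{\rm barrier}\sinh(\omega\tau)\,dV\Big). \tag{17}$$

## III. HOMOGENEOUS ILLUMINATION

Consider now a uniform field $F\cos\omega t$ along the tunneling direction. The scaling (1) corresponds to $eF=O(\varepsilon^2)$, so the drop across the well affects only the error term. On each side $dV=\pm eF\,d\xi$, and the sign does not affect $|B_n|$.

To define scattering states, we switch the field off in the leads with a smooth envelope of length $\ell$. We first let $\varepsilon\to0$ at fixed $\omega\ell/v$, and then let $\omega\ell/v\to\infty$. Integration by parts shows that the lead contribution to $G_\pm$ tends to $\mp ieFv/\omega$, whatever the envelope. Hence

$$G_\pm=eF\Big(d_\pm\mp\frac{iv}{\omega}\Big),\qquad d_\pm=\int_{\rm barrier}e^{\pm\omega\tau(\xi)}\,d\xi. \tag{18}$$

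For a rectangular barrier, with $v_b=2\kappa$, this gives

$$\beta^2=\Big(\frac{eF}{\omega^2}\Big)^2\Big[v^2+4v_b(v_b+iv)\sinh^2\frac{\omega\tau_\alpha}{2}\Big],\qquad \frac{\Gamma_\alpha}{\Gamma_\alpha^0}=I_0\Big(\frac{4eFv_b}{\omega^2}\sinh^2\frac{\omega\tau_\alpha}{2}\Big). \tag{19}$$

Illumination thus needs no separate mechanism and no expansion in $F$. For any barrier shape, (18) implies $|\beta|\ge eFv/\hbar\omega^2$, with $\hbar$ restored. Take $F=4\times10^5$ V/m and $\hbar\omega=13.6$ meV, as in Ref. 2. For a GaAs electron with kinetic energy 70 meV, the bound is about $0.9$. The barriers of that sample are only moderately opaque, so this figure is indicative, but it suggests that the sidebands cannot be dropped.

## IV. COMPARISON OF THE TWO CONFIGURATIONS

We take a cosine drive and vary its amplitude at fixed profile. By (15) and (17), the central peak is quenched in the opaque limit exactly when $J_0(\beta_L)=0$. The zeros of $J_n$ are real [15]. **Quenching therefore occurs at some amplitude if and only if $G_+G_-$ is real and positive on the emitter side.** Separating the barrier and lead parts of $G_\pm$ gives

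$$\mathrm{Im}\,(G_+G_-)=2\int_{\rm barrier}\sinh(\omega\tau)\,dV\int_{\rm lead}\sin(\omega s)\,dV. \tag{20}$$

In the three cases below, $dV$ has one sign on the emitter side and its total is $V_{AC}$.

**Field in the barrier only.** Let $\langle\cdot\rangle_V$ denote the average with weight $dV/V_{AC}$. Then

$$(\omega\beta/V_{AC})^2=\langle e^{\omega(\tau-\tau_L/2)}\rangle_V\,\langle e^{-\omega(\tau-\tau_L/2)}\rangle_V.$$

The Cauchy–Schwarz inequality bounds the product below by $1$. The arithmetic–geometric mean inequality bounds its square root above by $\langle\cosh\omega(\tau-\tau_L/2)\rangle_V\le\cosh(\omega\tau_L/2)$. With $j_{0,1}=2.405$ the first zero of $J_0$, the first quenching amplitude obeys

$$\frac{j_{0,1}}{\cosh(\omega\tau_L/2)}\le\frac{|V_{AC}|}{\hbar\omega}\le j_{0,1}. \tag{21}$$

The upper bound is attained only by a single abrupt step. The lower bound is attained only by two equal steps at the two faces of the barrier.

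**Field in the lead only.** Now $G_-=\overline{G_+}$, so $\beta=|G_+|/\omega\le|V_{AC}|/\omega$. Quenching occurs provided $G_+\neq0$, and it requires at least the Tien–Gordon amplitude.

**Field in both.** Suppose part of the drop lies at $\tau>0$ and the part in the lead lies within $0<\omega s<\pi$, as for a thin screening layer. Both factors in (20) are then nonzero. Homogeneous illumination behaves in the same way, because (18) gives

$$\mathrm{Im}\,(G_+G_-)=(eF)^2\,\frac v\omega\,(d_+-d_-)>0.$$

In these cases every $P_m$ has a strictly positive limit at every nonzero amplitude. For small $\omega\tau_L$ the dips can be deep, but they do not reach zero.

**Depth of the quenching.** At a zero of $J_0$, Eq. (15) gives only $P_0=O(\varepsilon^2)$. Much more is true if the emitter-side field ends inside the barrier, $Y_L<b_L$. Multiply the drive by a real factor $\mu$, and suppose $J_0(\beta_L)=0$ at $\mu_0$. We show that

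$$P_0\le e^{-c/\varepsilon}\quad\text{for some }\mu=\mu_0+O(\varepsilon). \tag{22}$$

The reason is that the amplitude for entering the well is real up to exponentially small terms, so it must cross zero.

Let $E$ be real. Flux conservation gives $Q^\dagger-Q=2i\mathcal B^\dagger\mathcal B$ on each side, and a cosine drive gives $Q^T=Q$. Hence $Q_\alpha$, $K$ and $f_1$ are real up to $O(e^{-c/\varepsilon})$.

Just outside $Y_L$, the matrices $p$ and $q$ are diagonal and $p=\hat\chi+O(\varepsilon)$. Unit flux there means $2Z^2\,\mathrm{Im}(\bar pq)=1$. Since $Z\ge e^{c/\varepsilon}$ at this point, $\mathrm{Im}(q/p)=O(e^{-c/\varepsilon})$. Let $\Theta=p/|p|$ at the same point. Then $p\Theta^{-1}$ and $q\Theta^{-1}$ are real up to $O(e^{-c/\varepsilon})$. This remains true down to $y=0$, because the jump at $Y_L$ and the equations (6) are real and have $O(1)$ propagators.

It follows that the number

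$$|g_L|^{-1}\,e_0^T\,\Theta\,\mathcal B_Lf_1\big|_{E=E_*}$$

is real up to $O(e^{-c/\varepsilon})$. It is continuous in $\mu$, and by (7) it equals $J_0(\beta_L)+O(\varepsilon)$. The zeros of $J_0$ are simple, so its real part vanishes at some $\mu=\mu_0+O(\varepsilon)$.

Fix this $\mu$. The function $e_0^T\mathcal B_Lf_1$ is analytic and $O(|g_L|)$ on the disc. By Cauchy's estimate it is at most $C|g_L|(e^{-c/\varepsilon}+|E-E_*|/\omega)$. Equations (10) and (13) then give

$$\Big(\sum_n|t_{n0}|^2\Big)^{1/2}\le C\sqrt{\Gamma_L^0\Gamma_R^0}\,\Big(\frac{e^{-c/\varepsilon}}{|E-E_c|}+\frac1\omega\Big).$$

Integrating the square and using (A1) proves (22).

## V. CONCLUSIONS

Equation (14) replaces the two transition probabilities of Ref. 2 by a single formula with a proved error. It holds for any field profile and any waveform with finitely many harmonics. For a cosine drive, both configurations produce sidebands, and they differ in whether $G_+G_-$ is real. A monotone voltage drop inside the barrier can quench the resonance with exponential accuracy, within the sharp range (21). Homogeneous illumination cannot quench it.

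The result is asymptotic in the barrier thickness, with $V_{AC}/\hbar\omega$ and $\omega\tau$ fixed. It locates the line center only to $O(\varepsilon^2)$. It treats independent electrons in a prescribed field, so screening [16] enters only through the choice of $V(x,t)$.

## VI. APPENDIX

Here we show that the cut-off does not affect the result. Let $t^{\rm ex}_{nm}$ be the amplitudes of the original Hamiltonian and $t_{nm}$ those of (13).

The wave operators exist by Cook's argument, since $H(t)$ differs from the lead Hamiltonians only on a bounded interval. The scattering operator conserves energy modulo $\omega$ [17]. A packet with energy profile $\mathsf a(E)$ in channel $m$ therefore emerges with profiles $\mathsf a\,t_{nm}^{\rm ex}$. These amplitudes are defined for almost every $E$ and satisfy $\sum_n|t^{\rm ex}_{nm}|^2\le1$.

Let $\psi_E$ be the cut-off scattering solution, on an interval extending a unit length beyond $\xi=\max(b,Y)/\varepsilon$ on each side. For real $E$ with $|E-E_1|\le5\omega/8$, we claim that

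$$\|\psi_E\|_\sigma+\|\psi'_E\|_\sigma+\|\partial_E\psi_E\|_\sigma+\|\partial_E\psi'_E\|_\sigma\le e^{C_0/\varepsilon}$$

for small $\varepsilon$, with $C_0$ **independent of $\sigma$**.

Indeed, (13) gives $\|t\|_\sigma\le C_\sigma/\Gamma$ within a distance $\Gamma/4$ of these energies, and (12) gives $\Gamma\ge e^{-C/\varepsilon}$. The solution follows by integrating the wave equation over a length $O(1/\varepsilon)$. Its coefficient matrix has norm at most $C+\varepsilon C_\sigma\le C+1$. Constant factors $C_\sigma$ are smaller than $e^{1/\varepsilon}$, and Cauchy's estimate bounds the $E$ derivatives.

In each lead, remove the components with $|n|\omega>\delta$ smoothly over the last unit length. The remaining components solve the exact lead equation out to infinity. The modified function therefore solves the exact Schrödinger equation up to a residual $e^{-iEt}\sum_n r_n(x,E)z^n$, supported in a length $O(1/\varepsilon)$.

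The residual comes only from components with $|n|\omega>\delta$. By the bound above, these are smaller than $e^{C_0/\varepsilon}e^{-\sigma\delta/(\varepsilon\Omega)}$. Since $\sigma$ is arbitrary, for every $M$ and small enough $\varepsilon$ we have

$$\|r_n\|_{L^2}+\|\partial_Er_n\|_{L^2}\le e^{-M/\varepsilon}e^{-|n|}.$$

Superpose the modified solutions with a smooth profile $\mathsf a(E)$ supported in an interval shorter than $\omega$, and call the result $\Psi^\sharp(t)$. By the Riemann–Lebesgue lemma and nonstationary phase, $\Psi^\sharp$ tends in norm to the incident packet as $t\to-\infty$. As $t\to+\infty$ it tends to the outgoing packets, whose transmitted profiles are $\mathsf a\,t_{nm}$ for $|n|\omega\le\delta$.

The Cauchy–Schwarz inequality with weight $1+t^2$, followed by Plancherel's theorem, gives

$$\int dt\,\big\|(i\partial_t-H)\Psi^\sharp\big\|\le C\sum_n\|\mathsf a\,r_n\|_{H^1(dE;L^2)}\le Ce^{-M/\varepsilon}\|\mathsf a\|_{H^1}.$$

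By Duhamel's formula and unitarity, the exact solution with the same incident packet stays within this distance of $\Psi^\sharp$ at all times. Different sidebands have disjoint energy supports, so

$$\int|\mathsf a|^2\sum_n|t^{\rm ex}_{nm}-t_{nm}|^2\,dE\le Ce^{-2M/\varepsilon}\|\mathsf a\|^2_{H^1}.$$

The components of $t$ with $|n|\omega>\delta$ are included here, since they obey the same tail bound.

Choose $\mathsf a=1$ on each half of the window $|E-E_1|\le\omega/2$ in turn, with $\|\mathsf a\|_{H^1}^2=O(1/\varepsilon)$. Since $M$ is arbitrary, we obtain

$$\int_{|E-E_1|\le\omega/2}\sum_n|t^{\rm ex}_{nm}-t_{nm}|^2\,dE\le e^{-3M/\varepsilon}. \tag{A1}$$

By Chebyshev's inequality, the two amplitude vectors differ in norm by at most $e^{-M/\varepsilon}$ outside a set of measure at most $e^{-M/\varepsilon}$. For large $M$ this difference is below the error allowed in (14), which completes the proof.
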